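\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\MB}{\boldsymbol{M}}
\newcommand{\AB}{\boldsymbol{A}}
\newcommand{\BB}{\boldsymbol{B}}
\newcommand{\FB}{\boldsymbol{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\stm}{\setminus}
\newcommand{\Fraisse}{Fra\"iss\'e}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{nonBorel}}
\newtheorem*{thmC}{Theorem \ref{metric}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
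\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}{Question}

\begin{document}
\title[Generic substructures and algebraicity]{Automorphisms of generic substructures in the presence of algebraicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\MB$ be any countably infinite ultrahomogeneous relational structure. We prove that, for a generic substructure $\AB$, the automorphisms of $\AB$ that extend to $\MB$ are dense in $\Aut(\AB)$. Moreover, either generically all automorphisms extend, or generically only meagerly many do. Panagiotopoulos proved this dichotomy for structures without algebraicity. The side on which $\MB$ falls is decided by a splitting property of a canonical closed normal subgroup of $\Aut(\MB)$, which is the whole group when algebraic closure is locally finite. In general the dividing line is not Borel. We also show that the dichotomy fails for metric \Fraisse{} structures, which answers a question of Panagiotopoulos, and that it fails in languages with function symbols.
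\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{\Fraisse{} structure} is a countably infinite structure $\MB$ in which each isomorphism between finite substructures is induced by an automorphism. Except in Section \ref{SecMetric}, languages are countable and relational. The substructures $\AB$ of $\MB$ then correspond to the points $A$ of $2^M$, and a property holds for the \emph{generic} substructure if it holds on a comeager subset of $2^M$. The following notions are due to Panagiotopoulos \cite{Pa}.

\begin{definition*}
Let $\EC(\AB)$ be the group of those automorphisms of $\AB$ that extend to automorphisms of $\MB$. The substructure $\AB$ is \emph{global} if $\EC(\AB)=\Aut(\AB)$, and \emph{strongly non-global} if $\EC(\AB)$ is meager in $\Aut(\AB)$. The same terms apply to a pair of isomorphic substructures, using the set $\EC(\AB,\BB)$ of extendable elements of $\Iso(\AB,\BB)$.
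\end{definition*}

Suppose that $\MB$ has no algebraicity. By \cite[Theorem 2.19]{Pa}, the generic substructure is then strongly non-global if the age of $\MB$ has a combinatorial property called splitting, and it is global otherwise. A variant of splitting was later used by Kwiatkowska and Malicki \cite{KM} to study conjugacy classes. To our knowledge, the dichotomy itself has not been extended.

The proof in \cite{Pa} rests on the fact that a generic set and its complement both realize every non-trivial type over every finite set. Any algebraicity destroys this. The generic substructure need not be ultrahomogeneous, and two generic substructures need not be isomorphic. We show that the dichotomy nevertheless holds for all \Fraisse{} structures.

To describe the dividing line, let $G$ be a closed subgroup of $\Sym(M)$. We write $G_A$ for the setwise stabilizer of $A$ and $G_{(K)}$ for the pointwise stabilizer of $K$. For finite $K$, we write $\bar u\equiv_K\bar v$ if the tuples $\bar u,\bar v$ lie in the same $G_{(K)}$-orbit.

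\begin{definition*}
The \emph{core} $G^\circ$ is the smallest closed subgroup of $G$ that contains $G_A$ for generic $A$.

Let $C$ be finite. A finite subset $K$ of a set $W\subseteq M$ \emph{controls $C$ over $W$} if $\bar u\equiv_K\bar v$ implies $\bar u\equiv_{K\cup C}\bar v$ for all tuples $\bar u,\bar v$ from $W$. The group $G$ \emph{does not split} if for every finite $C$ there are a cofinite $W\subseteq M\stm C$ and a finite $K\subseteq W$ that controls $C$ over $W$. Otherwise $G$ \emph{splits}.
\end{definition*}

For example, let $\Aut(\Q,<)$ act on the first coordinate of $\Q\times 2$ or of $\Q\times\omega$. In the first action the core is the whole group, and $C=\{0\}\times2$ shows that it splits. In the second action the core is trivial.

\begin{thmA}
Let $\MB$ be a \Fraisse{} structure and let $G=\Aut(\MB)$. For generic $\AB$, the group $\EC(\AB)$ is dense in $\Aut(\AB)$. Moreover:
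\begin{enumerate}
\item if $G^\circ$ splits, then the generic substructure is strongly non-global;
\item if $G^\circ$ does not split, then the generic substructure is global.
\end{enumerate}
\end{thmA}

If finite sets have finite algebraic closure, for instance if $\MB$ is $\omega$-categorical, then $G^\circ=G$ and the criterion is a condition on finite partial isomorphisms. Without algebraicity it is the criterion of \cite{Pa}. This is shown in Section \ref{SecCons}. There we also treat generic pairs, and we prove that the generic substructure of every $\omega$-stable \Fraisse{} structure is global.

Splitting of the age is a Borel property of $\MB$. Since the set of well-founded trees is not Borel, the next theorem shows that no such property can serve as the criterion in general.

\begin{thmB}
There is a Borel map $T\mapsto\MB_T$, from trees on $\omega$ to \Fraisse{} structures on $\omega$ in a fixed language, such that the generic substructure of $\MB_T$ is global if and only if $T$ is well-founded.
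\end{thmB}

The remaining hypotheses of Theorem \ref{main} are needed. Ultrahomogeneity cannot be dropped: a generic substructure of $(\Z,<)$ has automorphism group $\Z$, and only the identity extends. Example \ref{functions} shows that function symbols cannot be allowed. Finally, it is proved in \cite{Pa} that the generic subspace of the Urysohn space, for the Wijsman topology, is strongly non-global. That paper closes by asking whether there is a similar dichotomy for metric \Fraisse{} structures. The answer is negative.

\begin{thmC}
There is a complete separable ultrahomogeneous relational metric structure without algebraicity whose Wijsman-generic substructure is neither global nor strongly non-global.
\end{thmC}

When algebraic closure is locally finite, density of $\EC(\AB)$ follows from a back and forth argument between algebraically closed sets, familiar from the generic predicates of Chatzidakis and Pillay \cite{CP}. In general we have to replace algebraic closure by the intersection closure of Laflamme, Pouzet, Sauer and Woodrow \cite{LPSW}, which is related to the rank of Deissler \cite{De,Al}. Each step of the back and forth must then match infinitely many points at once. The main new ingredient, Lemma \ref{periodic}, says that a map which almost preserves a generic set moves almost all of these points in finite cycles. A finite change of the set therefore repairs all mismatches. Section \ref{SecTools} collects the tools, and Section \ref{SecMain} contains the proof of Theorem \ref{main}.

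\section{Generic sets and copies}\label{SecTools}

Throughout, $M$ is a countably infinite set and $G$ is a closed subgroup of $\Sym(M)$. We view $A\subseteq M$ as a coloring $\chi_A:M\to 2$. A \emph{finite change} of $A$ is a set whose symmetric difference with $A$ is finite. Tuples are finite, and we often identify a tuple with its set of entries.

We use three standard facts; see \cite{Ke,BK}. Analytic sets have the Baire property. A non-meager subgroup of a Polish group is open if it has the Baire property (Pettis). A continuous surjective homomorphism of Polish groups is open.

Given countably many subsets of $2^M$ with the Baire property, call $\Omega\subseteq 2^M$ \emph{adapted} to them if it is comeager, closed under finite changes, and meets each of them in a relatively clopen set. Every comeager set contains an adapted set. Indeed, each given set is clopen off a meager set, and finite changes form a countable group of homeomorphisms. Note that one of the given sets meets $\Omega$ if and only if it is non-meager. We always choose $\Omega$ inside the comeager sets supplied by earlier statements.

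A partial map on $M$ is a \emph{$G$-map} if each of its finite restrictions extends to an element of $G$. If $G=\Aut(\MB)$ for a \Fraisse{} structure $\MB$, these are the isomorphisms between substructures. Every closed $G$ is the automorphism group of a \Fraisse{} structure, namely its \emph{canonical structure}, whose relations are the orbits of $G$ on tuples. For infinite $B$, we write $\bar u\equiv_B\bar v$ if $\bar u\equiv_K\bar v$ for all finite $K\subseteq B$.

The algebraic closure $\acl(B)=\acl_G(B)$ is the union of the finite orbits of the groups $G_{(K)}$ with $K\subseteq B$ finite. We recall two of its properties.
\begin{itemize}
\item[(A1)] A $G$-map from $B$ onto $B'$ extends to a $G$-map from $\acl(B)$ onto $\acl(B')$. This follows from K\"onig's lemma.
\item[(A2)] If $K,X,Y$ are finite and $X\cap\acl(K)=\emptyset$, then $gX\cap Y=\emptyset$ for some $g\in G_{(K)}$. This is Neumann's lemma \cite{Ne}.
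\end{itemize}

Following \cite{LPSW}, we call $N\subseteq M$ a \emph{copy} if it meets every orbit of $G_{(K)}$, for every finite $K\subseteq N$. By induction, $G_{(K)}$ then moves any tuple into $N$. The image of a copy under a $G$-map is a copy. A generic $A$ has infinite intersection with every infinite orbit of every $G_{(K)}$. Hence, for generic $A$:
\begin{itemize}
\item[(A3)] Every algebraically closed set that contains all but finitely many points of $A$ is a copy.
\end{itemize}

For finite $K$, let $\cl(K)$ be the intersection of all copies containing $K$. We have $\acl(K)\subseteq\cl(K)$, and $\cl(gK)=g\cl(K)$ for $g\in G$. Consequently, a $G$-map $\varphi$ whose domain is a copy containing $K$ maps $\cl(K)$ onto $\cl(\varphi K)$. The next lemma is essentially contained in \cite[Section 3]{LPSW}.

\begin{lm}\label{separate}
Let $K\subseteq Q$ be finite and let $c\in M$. There is $k\in G$ that fixes $Q\cap\cl(K)$ pointwise and satisfies $Q\cap\cl(K\cup\{kc\})=Q\cap\cl(K)$.
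\end{lm}
\begin{proof}
Let $N\supseteq K$ be a copy and let $y\in N\stm\cl(K)$. Going forth, we find a $G$-map $e:M\to N$ fixing $K\cup\{y\}$ pointwise. If $N'\supseteq K$ is a copy omitting $y$, then $e(N')\subseteq N$ is another one. Repeating this finitely often, we get a copy $N\supseteq K$ with $N\cap Q=\cl(K)\cap Q$. Choose $k\in G_{(N\cap Q)}$ with $kc\in N$. Then $\cl(K\cup\{kc\})\subseteq N$.
\end{proof}

\section{Countable \Fraisse{} structures with algebraicity}\label{SecMain}

In this section we prove Theorem \ref{main}. We first study maps that preserve a generic set up to finitely many errors.

\begin{definition}
Let $\varphi$ be a $G$-map with algebraically closed domain, and let $A\subseteq M$. Put
\[\mathrm{Err}(\varphi,A)=(A\stm\dom\varphi)\cup(A\stm\ran\varphi)\cup\{x\in\dom\varphi:\chi_A(\varphi x)\neq\chi_A(x)\}.\]
We call $\varphi$ a \emph{symmetry} of $A$ if this set is empty, and a \emph{near-symmetry} of $A$ if it is finite.
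\end{definition}

The near-symmetries of $A$ are closed under inverses and under composition of partial maps. They are the same for $A$ and for any finite change of $A$. For generic $A$, their domains and ranges are copies, by (A3).

We say that $\varphi$ is \emph{almost periodic} on $X\subseteq\dom\varphi$ if all but finitely many points of $X$ lie on finite cycles of $\varphi$ that are contained in $X$.

\begin{lm}\label{periodic}
For generic $A$, every near-symmetry $\varphi$ of $A$ is almost periodic on $\cl(K)$, for every finite $K\subseteq\dom\varphi$.
\end{lm}
\begin{proof}
Call a $G_{(K)}$-orbit $O\subseteq\cl(K)$ \emph{tame over $K$} if, for generic $A$, every near-symmetry of $A$ whose domain contains $K$ is almost periodic on $O$. Let $t(K)$ be the union of these orbits. Then $t(gK)=g\,t(K)$ for $g\in G$. Finite orbits are tame, so $K\subseteq t(K)$.

For tuples $\bar a,\bar b$ and finite $E$, let $\mathcal S(\bar a,\bar b,E)$ be the analytic set of all $A$ that have a near-symmetry $\psi$ with $\psi\bar a=\bar b$ and $\mathrm{Err}(\psi,A)\subseteq E$. Choose $\Omega$ adapted to these sets, inside the countably many comeager sets that witness tameness.

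\medskip\noindent\emph{Claim.} Let $\varphi$ be a near-symmetry of $A\in\Omega$ and let $K\subseteq\dom\varphi$ be finite. Then $\varphi$ is almost periodic on every $G_{(K)}$-invariant set $X\subseteq t(K)$.
\medskip

Let $\bar a$ enumerate $K$, let $\bar b=\varphi\bar a$ and $E=\mathrm{Err}(\varphi,A)$, and fix $g\in G$ with $g\bar a=\bar b$. There is a finite $P\supseteq E$ such that every $A'\in\Omega$ agreeing with $A$ on $P$ lies in $\mathcal S(\bar a,\bar b,E)$. All but finitely many $G_{(K)}$-orbits $O\subseteq X$ satisfy $(O\cup gO)\cap P=\emptyset$. Fix such an orbit.

Let $A'$ be as above, with witness $\psi$. Then $\psi$ maps $O$ onto $gO$ and preserves $\chi_{A'}$ on $O$. By tameness there is a cofinite $T\subseteq O$ with $\psi T=T$. So the finite sets $O\stm T$ and $gO\stm T$ contain equally many points of $A'$. Removing their common part, we get an equality of finite numbers:
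\[|A'\cap(O\stm gO)|=|A'\cap(gO\stm O)|.\]
If there were a point $x\in O\triangle gO$, this could not hold for both $A'=A$ and $A'=A\triangle\{x\}$. Hence $gO=O$, and $\varphi$ permutes $O$. As $\varphi$ is almost periodic on $O$, it has no infinite cycle there, so $O$ contains no exceptional point. Each of the finitely many other orbits in $X$ contains only finitely many exceptional points. This proves the claim.

It remains to show that $t(K)=\cl(K)$. Suppose that $x\in\cl(K)\stm t(K)$, and let $c\in M$. We assert that $x\notin t(K\cup\{c'\})$ for some $c'\in G_{(K)}c$. Otherwise, by equivariance, the orbit $O=G_{(K)}x$ is contained in $t(K\cup\{c'\})$ for every such $c'$. If $\varphi$ is a near-symmetry of some $A\in\Omega$ with $K\subseteq\dom\varphi$, then the copy $\dom\varphi$ contains such a $c'$. The claim, applied to $K\cup\{c'\}$, shows that $\varphi$ is almost periodic on $O$. Thus $O$ is tame over $K$, contrary to the choice of $x$.

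Now list $M$ as $c_0,c_1,\ldots$, with every point occurring infinitely often. Starting from $K_0=K$, use the assertion to choose $K_{n+1}=K_n\cup\{c_n'\}$ with $c_n'\in G_{(K_n)}c_n$ and $x\notin t(K_{n+1})$. Then $\bigcup_nK_n$ is a copy that contains $K$ and omits $x$. This contradicts $x\in\cl(K)$.
\end{proof}

Let $\varphi$ be a near-symmetry of a generic $A$, and let $\bar a\subseteq\dom\varphi$. The \emph{chains} of $(\varphi,\bar a)$ are the connected components of the graph on $M$ with an edge $x\to\varphi x$ for each $x\in\cl(\bar a)$. By Lemma \ref{periodic}, every chain is a finite directed cycle or a finite directed path, possibly a single point. All but finitely many chains are monochromatic for $A$.

\begin{definition}
A set $A$ \emph{matches} $(\bar a,\bar b)$ if every finite subset of $M$ lies in a finite set $Q$ for which there is $g\in G$ such that:
\begin{itemize}
\item[$\cdot$] $g\bar a=\bar b$ and $g(Q\cap\cl(\bar a))=Q\cap\cl(\bar b)$;
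\item[$\cdot$] $\chi_A(gx)=\chi_A(x)$ for all $x\in Q\cap\cl(\bar a)$.
\end{itemize}
The group $G$ is \emph{flexible} if, for generic $A$, every finite $G$-map extends to a near-symmetry of $A$.
\end{definition}

Matching is symmetric in $\bar a$ and $\bar b$, and it is a $G_\delta$ condition on $A$. Taking for $Q$ a finite union of chains, we see that
\begin{equation}\label{chains}
\text{if all chains of $(\varphi,\bar a)$ are monochromatic for $A'$, then $A'$ matches $(\bar a,\varphi\bar a)$.}
\end{equation}

\begin{lm}\label{homog}
Let $G$ be flexible. For generic $A$:
\begin{enumerate}
\item if $A$ matches $(\bar a,\bar b)$, then $h\bar a=\bar b$ for some $h\in G_A$;
\item every $G$-map $\varphi$ with $A\subseteq\dom\varphi$ and $\varphi(A)=A$ is a $G_A$-map.
\end{enumerate}
\end{lm}
\begin{proof}
(1) Let $\mathcal M(\bar a,\bar b)$ be the set of all $A$ that match $(\bar a,\bar b)$, and let $\Omega$ be adapted to these sets. Fix $\bar a,\bar b$ and $c\in M$. The sets
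\[U=\Omega\cap\mathcal M(\bar a,\bar b),\qquad V=\Omega\cap\bigcup_{d\in M}\mathcal M(\bar ac,\bar bd)\]
are open in $\Omega$. We show that $U$ lies in the closure of $V$, so that $U\stm V$ is nowhere dense. It follows that, for generic $A$, the matched pairs form a back and forth system of color-preserving $G$-maps. This gives (1), since $G$ is closed.

Let $A\in U$ and let $P$ be finite. Choose $Q\supseteq P\cup\bar a\cup\bar b$ and $g$ as in the definition of matching. By Lemma \ref{separate}, after composing $g$ with an element that fixes $Q\cap\cl(\bar b)$ pointwise, we may assume that $d=gc$ satisfies
\[Q\cap\cl(\bar bd)=Q\cap\cl(\bar b).\]
By flexibility, some near-symmetry $\varphi$ of $A$ agrees with $g$ on $(Q\cap\cl(\bar a))\cup\{c\}$.

Consider the chains of $(\varphi,\bar ac)$. If an edge $x\to y$ has $y\in Q$, then $y\in Q\cap\cl(\bar b)$. So $x=g^{-1}y$ lies in $Q$ and has the same color as $y$. Therefore all points of $Q$ on any one chain have the same color. Recolor each of the finitely many non-monochromatic chains with a single color, using the color of its points in $Q$ if it has any. The result is a finite change $A'$ of $A$ that agrees with $A$ on $P$. By \eqref{chains}, $A'\in V$.

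(2) By (A1), $\varphi$ extends to a symmetry of $A$. By \eqref{chains}, $A$ matches $(\bar a,\varphi\bar a)$ for every $\bar a\subseteq\dom\varphi$. Now apply (1).
\end{proof}

The next lemma reduces the general case to the flexible one.

\begin{lm}\label{core}
The core $G^\circ$ exists, is normal in $G$, and is flexible. For generic $A$, every $G$-map from $A$ onto $A$ is a $G^\circ$-map.
\end{lm}
\begin{proof}
Let $\mathcal T(\bar a,\bar b)$ be the analytic set of all $A$ that have a symmetry $\varphi$ with $\dom\varphi=\ran\varphi$ and $\varphi\bar a=\bar b$. Let $\Omega$ be adapted to these sets, and let $R$ be the set of pairs $(\bar a,\bar b)$ for which $\mathcal T(\bar a,\bar b)$ is non-meager. Then $R$ is symmetric, invariant under the diagonal action of $G$, and closed under passing to corresponding subtuples.

We check that $R$ is a back and forth system. Let $(\bar a,\bar b)\in R$ and $c\in M$. Take $A\in\Omega\cap\mathcal T(\bar a,\bar b)$ with witness $\varphi$. The copy $\dom\varphi$ contains both $\bar a$ and $\bar b$, so it contains $c'=kc$ for some $k\in G_{(\bar a\bar b)}$. Put $d'=\varphi c'$. Then $(\bar ac',\bar bd')\in R$, and applying $k^{-1}$ gives a pair $(\bar ac,\bar bd)\in R$.

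Let $\Sigma$ be the set of $g\in G$ such that $(\bar a,g\bar a)\in R$ for all $\bar a$. Every pair in $R$ is realized by an element of $\Sigma$. The set $\Sigma$ is closed under inverses and conjugation, so the closed subgroup $H$ that it generates is normal. If $A\in\Omega$, then every symmetry of $A$ whose domain equals its range is an $H$-map. In particular $G_A\leq H$, and by (A1) every $G$-map from $A$ onto $A$ is an $H$-map.

Next we show that $H$ is flexible. Let $A\in\Omega$, let $g\in\Sigma$, and let $\bar a$ be a tuple. The set $\Omega\cap\mathcal T(\bar a,g\bar a)$ is non-empty and open in $\Omega$, so it contains a finite change $A'$ of $A$. A witness $\varphi$ for $A'$ is an $H$-map, so it extends to an $H$-map on $\acl_H(\dom\varphi)$. With respect to $H$, this extension is a symmetry of $A'$, and hence a near-symmetry of $A$ sending $\bar a$ to $g\bar a$. Every finite $H$-map is the restriction of a finite product of elements of $\Sigma$. Flexibility follows by composing near-symmetries.

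Finally, let $L\leq G$ be closed and contain $G_A$ for generic $A$. Given $(\bar a,\bar b)\in R$, choose $A\in\Omega\cap\mathcal T(\bar a,\bar b)$ such that $G_A\leq L$ and Lemma \ref{homog} holds for $H$ and $A$. Part (2) of that lemma gives $h\in H_A\leq L$ with $h\bar a=\bar b$. As $L$ is closed, $\Sigma\subseteq L$. Hence $H\leq L$, and $H$ is the core.
\end{proof}

These lemmas already give density. To decide when all automorphisms extend, we consider the following condition on sets $A\subseteq B$, a tuple $\bar c$ and a finite set $K\subseteq B$:
\begin{equation}\label{star}
h\bar c\equiv_B\bar c\quad\text{for all }h\in G_A\cap G_{(K)}.\tag{$*$}
\end{equation}

\begin{lm}\label{extend}
Let $G$ be flexible, let $A$ satisfy the conclusions of Lemma \ref{homog}, and let $A\subseteq B\subseteq M$. Suppose that for every tuple $\bar c$ from $M$ some finite $K\subseteq B$ satisfies \eqref{star}. Then every $G$-map $f$ from $B$ onto $B$ with $f(A)=A$ extends to an element of $G$.
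\end{lm}
\begin{proof}
Let $\varphi\supseteq f$ be a $G$-map with domain $B\cup\bar a$, and let $c\in M$. We extend $\varphi$ to $c$. The same argument applies to $\varphi^{-1}$, so the lemma follows by back and forth.

Take $K$ satisfying \eqref{star} for the tuple $\bar ac$. By Lemma \ref{homog}(2), some $g\in G_A$ agrees with $\varphi$ on $K\cup\bar a$. Given a finite $L$ with $K\subseteq L\subseteq B$, choose $g'\in G_A$ agreeing with $f$ on $L$. Then $h=(g')^{-1}g$ lies in $G_A\cap G_{(K)}$, so some $k\in G_{(L)}$ agrees with $h$ on $\bar ac$. The element $g'k$ agrees with $f$ on $L$ and with $g$ on $\bar ac$. Hence $\varphi\cup\{(c,gc)\}$ is a $G$-map.
\end{proof}

\begin{lm}\label{nosplit}
Let $G$ be flexible and suppose that it does not split. For generic $A$, every $G$-map from $A$ onto $A$ extends to an element of $G$.
\end{lm}
\begin{proof}
Fix a tuple $\bar c$. By Lemma \ref{extend}, it suffices to find a dense open set of $A$ for which some finite subset of $A$ satisfies \eqref{star} with $B=A$.

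Consider a basic open set $\{A:P_1\subseteq A,\ P_0\cap A=\emptyset\}$, with $P_0,P_1$ finite and disjoint. Put $C=\bar c\cup P_0\cup P_1$, and let $K$ control $C$ over a cofinite $W\subseteq M\stm C$. The condition $K\cup P_1\subseteq A\subseteq W\cup P_1$ defines a non-empty open subset of the basic set. Let $A$ satisfy it, let $h\in G_A$ fix $K\cup P_1$ pointwise, and let $\bar u$ be a tuple from $A\stm P_1$. Both $\bar u$ and $h^{-1}\bar u$ lie in $W$, so some $k\in G_{(C)}$ has $k\bar u=h^{-1}\bar u$. Then $hk$ fixes $\bar u\cup P_1$ pointwise and sends $\bar c$ to $h\bar c$. Thus $K\cup P_1$ satisfies \eqref{star}.
\end{proof}

\begin{lm}\label{split}
Let $G$ be flexible and suppose that it splits. For generic $A$, some $G$-map from $A$ onto $A$ does not extend to an element of $G$.
\end{lm}
\begin{proof}
Let $\mathcal C(\bar c,K)$ be the coanalytic set of all $A\supseteq K$ for which \eqref{star} holds with $B=A$. Let $\Omega$ be adapted to these sets and to the closed sets $\{A:x\notin\acl(A)\}$, $x\in M$. By (A2) we may also assume that, for $A\in\Omega$, every finite $C$ has a translate $gC$ with $gC\cap A\subseteq\acl(\emptyset)$.

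Suppose that $A\in\Omega$ and that every $G$-map from $A$ onto $A$ extends. We show that $G$ does not split. Let $C$ be a finite set, enumerated by $\bar c$. After translating $C$, we may assume that $D=C\cap A$ lies in $\acl(\emptyset)$.

\medskip\noindent\emph{Step 1: the choice of $K$ and $W$.}
Restriction is a continuous homomorphism from $G_A$ onto the Polish group of $G$-maps from $A$ onto $A$, so it is open. Hence there is a finite $K_0\subseteq A$ such that every $h\in G_A\cap G_{(K_0)}$ agrees on $A$ with some $g\in G_A\cap G_{(C)}$. The element $hg^{-1}$ witnesses $h\bar c\equiv_A\bar c$. Thus $A\in\mathcal C(\bar c,K_0)$. Fix a finite $P\supseteq C\cup K_0$ such that every $A'\in\Omega$ agreeing with $A$ on $P$ lies in $\mathcal C(\bar c,K_0)$.

Choose a finite $K_1$ with $P\cap A\subseteq K_1\subseteq A$ and $P\cap\acl(A)\subseteq\acl(K_1)$. Let $Y$ be the union of the $G_{(K_1)}$-orbits that meet $P\cap\acl(A)$; it is finite. Put
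\[K=K_1\cup(Y\cap A),\qquad Z_0=Y\stm A,\qquad Z_1=P\stm\acl(A),\qquad Z=Z_0\cup Z_1.\]
Then $Z_0$ is $G_{(K)}$-invariant, $Z\cap A=\emptyset$, and $P\stm A\subseteq Z$.

The closed set $\{A':Z_1\cap\acl(A')=\emptyset\}$ contains a neighborhood of $A$ in the dense set $\Omega$, and therefore a neighborhood of $A$ in $2^M$. So there is a cofinite $W\supseteq A$ with $Z_1\cap\acl(W)=\emptyset$. Shrinking $W$, we also arrange that $W\cap Z_0=\emptyset$. Then $W\cap C=D$.

\medskip\noindent\emph{Step 2: $K$ controls $C$ over $W$.}
Let $\bar u\equiv_K\bar v$ be tuples from $W$. We may assume that both begin with the same enumeration of $K$. Take a near-symmetry $\varphi$ of $A$ with $\varphi\bar u=\bar v$. It permutes $Z_0$. The copy $\acl(W)$ contains $\cl(\bar u)\cup\cl(\bar v)$ and misses $Z_1$. Hence $Z$ is a union of chains of $(\varphi,\bar u)$.

Let $A'$ be the union of $A$ with all chains that meet $\bar u\cup\bar v$ or are not monochromatic for $A$. There are finitely many of these, and none meets $Z$. So $A'\in\Omega$ agrees with $A$ on $P$. By \eqref{chains} and Lemma \ref{homog}(1), some $h\in G_{A'}$ has $h\bar u=\bar v$. It fixes $K_0$ pointwise, so $h\bar c\equiv_{A'}\bar c$. As $\bar v\subseteq A'$, there is $k\in G_{(\bar v)}$ with $kh\bar c=\bar c$. Now $kh$ witnesses $\bar u\equiv_{K\cup C}\bar v$.

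\medskip\noindent\emph{Step 3: removing $D$.}
Let $\bar d$ enumerate $D$ and put $W'=W\stm D$, a cofinite set disjoint from $C$. The orbit $G\bar d$ is finite. Choose a finite $K'$ with $K\stm D\subseteq K'\subseteq W'$ for which $|G_{(K')}\bar d|$ is least. Suppose that $g\bar u=\bar v$, where $g\in G_{(K')}$ and $\bar u,\bar v$ are tuples from $W'$. By minimality $g\bar d\in G_{(K'\cup\bar v)}\bar d$, so we can modify $g$ to fix $\bar d$ as well. Then $g$ fixes $K$ pointwise. Appending an enumeration of $K'$ to both tuples and using Step 2, we get $\bar u\equiv_{K'\cup C}\bar v$. Thus $K'$ controls $C$ over $W'$.
\end{proof}

\begin{theorem}\label{main}
Let $\MB$ be a \Fraisse{} structure and let $G=\Aut(\MB)$. For generic $\AB$, the group $\EC(\AB)$ is dense in $\Aut(\AB)$. Moreover:
\begin{enumerate}
\item if $G^\circ$ splits, then the generic substructure is strongly non-global;
\item if $G^\circ$ does not split, then the generic substructure is global.
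\end{enumerate}
\end{theorem}
\begin{proof}
Put $H=G^\circ$. By Lemma \ref{core}, $H$ is flexible, and for generic $A$ we have $G_A=H_A$, while $\Aut(\AB)$ is the group of $H$-maps from $A$ onto $A$. Lemma \ref{homog}(2), applied to $H$, gives density. Lemma \ref{nosplit} gives (2). If $H$ splits, then by Lemma \ref{split} the dense subgroup $\EC(\AB)$ is proper for generic $A$, and so it is not open. It is analytic, being a continuous image of $G_A$. By the theorem of Pettis it is meager.
\end{proof}

\section{Some consequences of the dichotomy}\label{SecCons}

Let $\MB$ be a \Fraisse{} structure and $G=\Aut(\MB)$. We say that $\acl$ is \emph{locally finite} if $\acl(K)$ is finite for every finite $K$. The first assertion of the next lemma is the usual homogeneity of a generic predicate; compare \cite{CP}.

\begin{lm}\label{locfin}
Suppose that $\acl$ is locally finite. There is a comeager $\Omega$ such that, for $A,B\in\Omega$, every $G$-map between finite algebraically closed sets that carries $\chi_A$ to $\chi_B$ extends to some $g\in G$ with $gA=B$. Moreover, $G^\circ=G$.
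\end{lm}
\begin{proof}
Let $\Omega$ consist of the sets $A$ with the following property: whenever $K\subseteq L$ are finite and algebraically closed and $X\subseteq L\stm K$, there is $g\in G_{(K)}$ with $A\cap g(L\stm K)=gX$. By (A2), $\Omega$ is comeager. For $A,B\in\Omega$ the maps in the statement form a back and forth system.

Now let $g\in G$ and let $K$ be finite and algebraically closed. Choose $A\in\Omega$ disjoint from $K\cup gK$ and with $G_A\leq G^\circ$. Some element of $G_A$ agrees with $g$ on $K$. Hence the closed subgroup $G^\circ$ is dense in $G$.
\end{proof}

\begin{coro}\label{age}
If $\acl$ is locally finite, then the generic substructure of $\MB$ is strongly non-global if $G$ splits, and global otherwise.\qed
\end{coro}

\begin{rem}
In our terms, the age of $\MB$ does not split in the sense of \cite{Pa} if every finite $C$ is controlled over $M\stm C$ by a finite set. Without algebraicity this is equivalent to our definition. Indeed, if $K\subseteq W$ and $W$ is cofinite, then by (A2) the group $G_{(K\cup C)}$ moves any tuple from $M\stm C$ into $W$. So Corollary \ref{age} and the next theorem contain \cite[Theorem 2.19]{Pa}.
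\end{rem}

\begin{theorem}
If $\acl$ is not locally finite, then the members of a generic pair $\AB,\BB$ are not isomorphic. If $\acl$ is locally finite, then they are isomorphic exactly when $A\cap\acl(\emptyset)$ and $B\cap\acl(\emptyset)$ lie in the same $G$-orbit. In that case the pair is strongly non-global if $G$ splits, and global otherwise.
\end{theorem}
\begin{proof}
Suppose that $\acl$ is not locally finite. Let $\acl(\bar a)$ be infinite and let $g\in G$. The group $G_{(\bar a)}$ has infinitely many finite orbits $O$, and $gO$ depends only on $O$ and $g\bar a$. So for a generic pair, and for all such $\bar a$ and $g$, one of these orbits satisfies $O\subseteq A$ and $gO\cap B=\emptyset$. An isomorphism $\AB\to\BB$ would extend to a $G$-map on the copy $\acl(A)$. This copy contains such a tuple $\bar a$. If $g$ agrees with the extension on $\bar a$, then the extension maps each $O$ onto $gO$, which is impossible.

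Suppose that $\acl$ is locally finite. The stated condition is necessary by (A1). If it holds, then $B=gA$ for some $g\in G$, by Lemma \ref{locfin}. Composition with $g$ is a homeomorphism $\Aut(\AB)\to\Iso(\AB,\BB)$ that maps $\EC(\AB)$ onto $\EC(\AB,\BB)$. Now use Corollary \ref{age}.
\end{proof}

For structures without algebraicity, the next result follows from \cite[Proposition 3.1]{Pa}.

\begin{propo}
If $\MB$ is $\omega$-stable, then its generic substructure is global.
\end{propo}
\begin{proof}
Let $H=G^\circ$, let $A$ be generic, and put $N=\acl_H(A)$. Let $\Lambda$ be the Polish group of $H$-maps from $N$ onto $N$ that preserve $A$. Every automorphism of $\AB$ extends to an element of $\Lambda$. So it suffices to check the hypothesis of Lemma \ref{extend} for $H$ and $B=N$.

Fix $\bar c$. The group $\Lambda$ acts on the countably many complete types over $N$. The stabilizer of $\mathrm{tp}(\bar c/N)$ is closed and has countable index, so it is open. Hence there is a finite $K\subseteq N$ such that $\mathrm{tp}(h\bar c/N)=\mathrm{tp}(\bar c/N)$ for all $h\in H_A\cap H_{(K)}$.

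Fix such an $h$ and a tuple $\bar e$ from $N$. Since $N$ is a copy for $H$, it contains a tuple $\bar m$ from the $H$-orbit of $(\bar c,\bar e)$. By ultrahomogeneity, some $g\in G_{(\bar e\bar m)}$ sends $\bar c$ to $h\bar c$. As $H$ is normal, $g$ preserves the orbit $H\bar m$. Thus $(h\bar c,\bar e)$ and $(\bar c,\bar e)$ lie in the same $H$-orbit, which is \eqref{star} for $H$.
\end{proof}

\section{The complexity of the dividing line}

\begin{theorem}\label{nonBorel}
There is a Borel map $T\mapsto\MB_T$, from trees on $\omega$ to \Fraisse{} structures on $\omega$ in a fixed language, such that the generic substructure of $\MB_T$ is global if and only if $T$ is well-founded.
\end{theorem}
\begin{proof}
We build a set $X$ on which splitting occurs. We then arrange that the core can move $X$ only if $T$ has an infinite branch.

\medskip\noindent\emph{The set $X$.}
Let $S$ be the countable group of finitely supported permutations of $\omega$, and let $S^\omega$ act on $\omega^\omega$ coordinatewise. List $\omega^{<\omega}$ as $\sigma_0,\sigma_1,\ldots$, with every sequence occurring infinitely often. Put $x_j=\sigma_j{}^\frown(j,j,\ldots)$ and $X=\{x_j:j\in\omega\}$. A tuple from $X$ is \emph{$N$-separated} if its entries take pairwise distinct values at each $n\geq N$. Every injective tuple is $N$-separated for large $N$. We have the following extension property.
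\begin{itemize}
\item[($\dagger$)] Let $\bar u,\bar v$ be $N$-separated, and let $s_n\in S$ satisfy $s_n(\bar u(n))=\bar v(n)$ for $n<N$. Then $(s_n)_{n<N}$ extends to some $s\in S^\omega$ with $sX=X$ and $s\bar u=\bar v$.
\end{itemize}
Indeed, given $x\in X\stm\bar u$, take $N'>N$ such that $\bar ux$ is $N'$-separated. For $N\leq n<N'$ choose $s_n$ sending $\bar u(n)$ to $\bar v(n)$. Then take $j$ larger than all values of $\bar v$ and with $\sigma_j=(s_n(x(n)))_{n<N'}$. The hypothesis of ($\dagger$) now holds for $\bar ux$, $\bar vx_j$ and $N'$. So ($\dagger$) follows by back and forth.

\medskip\noindent\emph{Coding the tree.}
Let $\Gamma_k$ be the free product of copies $S_t$ of $S$, $t\in\omega^k$, so that $\Gamma_0=S$. Map $\Gamma_{k+1}$ onto $\Gamma_k$ by sending each $S_{t^\frown i}$ identically onto $S_t$. Let $\Lambda$ be the inverse limit, with elements $\lambda=(\lambda_k)_k$. For $Y\subseteq\omega^{<\omega}$, let $\Delta_k(Y)$ be the normal subgroup of $\Gamma_k$ generated by the factors $S_t$ with $t\in Y\cap\omega^k$. It is the kernel of the map that deletes these factors. So membership of a given element in $\Delta_k(Y)$ depends on $Y$ only at finitely many nodes. Put
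\[\Lambda_T=\{\lambda\in\Lambda:\lambda_k\in\Delta_k(T)\text{ for all }k\}.\]

If $\beta$ is an infinite branch of $T$, then $\Lambda_T$ contains the diagonal copy $S_\beta$ of $S$ along $\beta$. If $T$ is well-founded, then $\Lambda_T$ is trivial. To see this, let $T^0=T$, let $T^{\alpha+1}$ consist of the nodes with a child in $T^\alpha$, and take intersections at limits. By induction on $\alpha$, every $\lambda\in\Lambda_T$ has $\lambda_k\in\Delta_k(T^\alpha)$ for all $k$; the limit step uses the finite dependence just noted. Eventually $T^\alpha$ is empty.

\medskip\noindent\emph{The structure.}
Let $M_T$ be the disjoint union of $X$ and of the sorts
\[U_{n,k}=\Gamma_k\times\omega,\qquad V_{n,k}=(\Gamma_k/\Delta_k(T))\times\omega\qquad(n,k\in\omega).\]
We call $n$ the \emph{index} of these sorts, and their subsets $\{y\}\times\omega$ \emph{fibers}. Let $G_T$ consist of the permutations $g$ of $M_T$ that preserve all sorts and for which there are $\lambda^n\in\Lambda$, $n\in\omega$, such that:
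\begin{itemize}
\item[$\cdot$] $g$ acts on $X$ as $(\lambda^n_0)_n\in S^\omega$;
\item[$\cdot$] in $U_{n,k}$, $g$ maps the fiber over $y$ onto the fiber over $\lambda^n_ky$;
\item[$\cdot$] in $V_{n,k}$, $g(y,i)=(\lambda^n_ky,i)$.
\end{itemize}
The $\lambda^n$ depend continuously on $g$, so $G_T$ is a closed group. Let $\MB_T$ be its canonical structure.

By ($\dagger$), a finite sort-preserving injection extends to an element of $G_T$ if and only if, for each $n$ separately, some $\lambda^n\in\Lambda$ is consistent with it. This is a condition on $\lambda^n_k$ for one large $k$, and $\Lambda\to\Gamma_k$ is onto. So only quantifiers over countable sets are involved. Identify $M_T$ with $\omega$, using least coset representatives in fixed enumerations. Take one relation symbol for each tuple from $\omega$, and interpret it as the orbit of that tuple. Then $T\mapsto\MB_T$ is Borel.

We will twice use the following observation. Let $L\leq G_T$ be a closed subgroup that has no algebraicity on the complement of its set of fixed points. Lemma \ref{locfin}, applied to that complement, gives $L^\circ=L$. Since $L_A\leq(G_T)_A$ for all $A$, we get $L\leq G_T^\circ$.

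\medskip\noindent\emph{The well-founded case.}
A generic $A$ gives pairwise different colorings of $\omega$ to the fibers of each $V_{n,k}$. So every element of $(G_T)_A$ has all its $\lambda^n$ in $\Lambda_T$, which is trivial. Thus $G_T^\circ$ lies in the product $L$ of the symmetric groups of the fibers of the sorts $U_{n,k}$. By the observation, $G_T^\circ=L$. For this group the empty set controls every finite $C$ over $M_T\stm C$. By Theorem \ref{main}, the generic substructure is global.

\medskip\noindent\emph{The ill-founded case.}
Let $\beta$ be an infinite branch, and let $L$ be the closed subgroup of $G_T$ in which all $\lambda^n$ lie in $S_\beta$. It fixes the sorts $V_{n,k}$ pointwise. Let $K\subseteq M_T$ be finite and let $c\in X\stm K$. Choose $N$ larger than all indices occurring in $K$ and such that $(K\cap X)\cup\{c\}$ is $N$-separated. We apply ($\dagger$) with $s_n=1$ for $n<N$, lifting the resulting $s_n$ to $S_\beta$.

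First, the $L_{(K)}$-orbit of $c$ contains every $x_j$ with $\sigma_j=(c(n))_{n<N}$ and $j$ large. As $L$ also permutes each fiber of $U_{n,k}$ arbitrarily, it has no algebraicity outside the sorts $V_{n,k}$. Hence $L\leq G_T^\circ$.

Second, let $W$ be cofinite. Take $u=x_i$ and $v=x_j$ in $W$, where $\sigma_i=(c(n))_{n\leq N}$, $\sigma_j=(c(n))_{n<N}$, and $i,j$ are large. Some element of $L_{(K)}$ sends $u$ to $v$. No element of $G_T$ that fixes $c$ does so, because $u(N)=c(N)\neq v(N)$. So $C=\{c\}$ witnesses that $G_T^\circ$ splits, and the generic substructure is strongly non-global.
\end{proof}

The last paragraph, with arbitrary lifts to $\Lambda$, shows that $G_T$ itself splits for every $T$. So $G^\circ$ cannot be replaced by $G$ in Theorem \ref{main}.

\section{Metric structures and function symbols}\label{SecMetric}

The Wijsman topology on the non-empty closed subsets $F$ of a metric space is generated by the functions $F\mapsto d(x,F)$. Suppose that $d$ takes finitely many values. Then all subsets are closed, and the topology has a basis consisting of the sets
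\[[K,Z]=\{F:K\subseteq F,\ F\cap Z=\emptyset\},\]
where $K$ is finite and non-empty, and $Z$ is a finite union of closed balls disjoint from $K$. For metric \Fraisse{} structures we refer to \cite{BY}. Our example is countable, uniformly discrete and exactly ultrahomogeneous, so questions of approximation do not arise.

Let $\Gamma$ be the countable group of increasing piecewise linear bijections of $\Q$ that have finitely many breakpoints, all rational, and are the identity outside a bounded set. Every finite increasing partial map of $\Q$ extends to an element of $\Gamma$. Hence the shift of an increasing sequence $(q_i)_{i\in\Z}$ that is unbounded in both directions is a $\Gamma$-map. No non-zero power of this shift extends to an element of $\Gamma$.

\begin{theorem}\label{metric}
There is a complete separable ultrahomogeneous relational metric structure without algebraicity whose Wijsman-generic substructure is neither global nor strongly non-global.
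\end{theorem}
\begin{proof}
Let $Y$ be the disjoint union of sets $Q_n$, $R_n$ and $\{b_n\}$, $n\in\omega$, where $Q_n$ is a copy of $\Q$ and $R_n$ is a copy of $\Gamma$. The $n$-th factor of $\Gamma^\omega$ acts naturally on $Q_n$ and by left translation on $R_n$, and it fixes all other points. This makes $\Gamma^\omega$ a closed subgroup of $\Sym(Y)$. Let $M=Y\times\omega$, with projection $\pi:M\to Y$. Let $G$ be the closed group of all permutations of $M$ that permute the fibers of $\pi$ and induce an element of $\Gamma^\omega$ on $Y$. It has no algebraicity.

For distinct $x,y\in M$, let $d(x,y)$ be:
\begin{itemize}
\item[$\cdot$] $4$, if $\pi x=\pi y$;
\item[$\cdot$] $5$, if $\{\pi x,\pi y\}=\{\gamma,q\}$ with $\gamma\in R_n$, $q\in Q_n$ and $\gamma(0)<q<\gamma(1)$;
\item[$\cdot$] $6$, if $\{\pi x,\pi y\}=\{b_n,z\}$ with $z\in R_n\cup\bigcup_{m>n}(Q_m\cup R_m)$;
\item[$\cdot$] $7$, otherwise.
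\end{itemize}
All non-zero values lie in $[4,8]$, so $d$ is a complete metric, and it is $G$-invariant. Let $\MB$ be the canonical structure of $G$ equipped with $d$, its relations being viewed as $\{0,1\}$-valued Lipschitz predicates. Let $B_n$ be the closed ball of radius $6$ around any point over $b_n$. We claim that a generic $F$ has the following properties.
\begin{itemize}
\item[(a)] Every fiber that meets $F$ has infinitely many points in $F$ and infinitely many points outside $F$.
\item[(b)] $F$ misses some $B_n$. We let $n(F)$ be the least such $n$.
\item[(c)] For $m\leq n(F)$, the set $\pi(F)\cap Q_m$ is unbounded in both directions and has finitely many points in each bounded interval.
\end{itemize}

Every ball is a singleton or a union of fibers. So in a basic set $[K,Z]$, the set $Z$ contains only finitely many points of any fiber that meets $K$. This gives (a). For (b), note that $B_n$ misses $K$ for large $n$ and can then be added to $Z$.

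For (c) it suffices to work in basic sets $[K,Z]$ such that $B_n\subseteq Z$ and $K$ meets $B_0,\ldots,B_{n-1}$. Let $m\leq n$. The only balls whose projection is unbounded in $Q_m$ are $M$ and the $B_j$ with $j<m$, and these meet $K$. So we can add to $K$ points over $Q_m$ arbitrarily far out on either side. Next, removing $\pi(K)$ from a bounded rational open interval of $Q_m$ leaves finitely many intervals $(q,r)$. For each of them choose $\gamma\in R_m\stm\pi(K)$ with $\gamma(0)=q$ and $\gamma(1)=r$. The ball of radius $5$ around a point over $\gamma$ is $\pi^{-1}(\{\gamma\}\cup(q,r))$, and it can be added to $Z$. This proves (c).

Let $F$ satisfy (a)--(c), and put
\[J=\{m\leq n(F):\pi(F)\cap R_m=\emptyset\}.\]
This finite set contains $n(F)$. Each $f\in\Aut(\FB)$ induces a $\Gamma^\omega$-map $\bar f$ from $\pi(F)$ onto itself. For $m\in J$, the map $\bar f$ shifts $\pi(F)\cap Q_m$, which has order type $\Z$, by an integer $s_m(f)$. This defines a continuous homomorphism $s:\Aut(\FB)\to\Z^J$. It is onto, since shifts are $\Gamma$-maps and lift to $F$ by (a).

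Again by (a), $f$ extends to $\MB$ if and only if $\bar f$ extends to an element of $\Gamma^\omega$. We check this one coordinate $m$ at a time. For $m>n(F)$ there is no constraint. If there is $\gamma\in\pi(F)\cap R_m$, then $\bar f$ agrees on $\pi(F)\cap(Q_m\cup R_m)$ with the element $\bar f(\gamma)\gamma^{-1}$ of $\Gamma$. For $m\in J$, an extension exists exactly when $s_m(f)=0$. Therefore $\EC(\FB)=\ker s$. This is an open subgroup of infinite index, so it is neither meager nor the whole group.
\end{proof}

The same mechanism works for classical structures with function symbols. Their substructures form a closed subset of $2^M$, and genericity now refers to that subset.

\begin{example}\label{functions}
Let $M$ be the disjoint union of the sets $I_n$, $R_n$ and $\{b_n\}$, $n\in\omega$, where $I_n$ is the set of intervals $(q,r)$ with $q<r$ in $Q_n$. The group $\Gamma^\omega$ acts on $M$ as a closed group. Expand its canonical structure by two equivariant functions. The unary function $u$ sends $R_n\cup I_{n+1}\cup\{b_{n+1}\}$ to $b_n$ and is the identity on $I_0\cup\{b_0\}$. The binary function $v$ has $v(x,y)=b_n$ if $x,y\in I_n$ are distinct and intersect, and $v(x,y)=x$ otherwise. The resulting structure is locally finite and ultrahomogeneous.

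A generic substructure $\AB$ omits some $b_n$; take the least such $n$. The substructures with this value of $n$ consist of $b_0,\ldots,b_{n-1}$, arbitrary subsets of $I_m\cup R_m$ for $m<n$, and a family of pairwise disjoint intervals from $I_n$. A finite disjoint family can be enlarged, avoiding finitely many prescribed other intervals, to a finite disjoint family whose closures cover any given bounded set. So generically $A$ meets $R_m$ for all $m<n$, and $A\cap I_n=\{(q_i,q_{i+1}):i\in\Z\}$ with $(q_i)$ unbounded in both directions. As above, the shift on $A\cap I_n$ defines a continuous homomorphism from $\Aut(\AB)$ onto $\Z$ with kernel $\EC(\AB)$. Hence the generic substructure is neither global nor strongly non-global.
\end{example}

The structure in Theorem \ref{metric} carries predicates besides its metric. We do not know whether they can be avoided.

\begin{question}
Is the generic subspace of every ultrahomogeneous Polish metric space, with no further structure, either global or strongly non-global?
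\end{question}

\end{document}
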